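\documentclass[prl]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Comment on the $c\bar s$ and 4-quark content of the $D_{s0}^*(2317)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the total weight $Z$ with which $c\bar s$ and 4-quark fields, in any
number and with any mixing, can enter the $D_{s0}^*(2317)$ in a local field
theory. The inputs are the $DK$ coupling of the state and the $DK$ amplitude
below a chosen energy. No expansion in the range of the forces is made. We solve
the underlying extremal problem in closed form and show that the bound cannot be
lowered with these inputs. If the amplitude has effective-range form up to the
$D_s\eta$ threshold, with $-0.4\le r_e\le0.5$~fm as suggested by lattice QCD,
then $Z<0.47$. For $0\le r_e\le 0.5$~fm we find $Z<0.33$. The weaker bound that
applies to extended vertices is also given.
\end{abstract}

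\maketitle

Hadrons near a two-meson threshold test the limits of the valence quark picture.
A quark-antiquark pair, a compact 4-quark cluster and two separate mesons can all
carry the same quantum numbers, and the strong interaction mixes them. The mass
of a state says little about their proportions, since very different mixtures can
give the same eigenvalue. Scattering says more, because a bound state that couples
strongly to two mesons must share its strength with their continuum.

The $D_{s0}^*(2317)$, discovered in $D_s^+\pi^0$~\cite{babar}, is the standard
example. It lies 45~MeV below the $DK$ threshold, and the
$D_{s1}(2460)$~\cite{cleo} lies equally far below $D^*K$. Its radiative decay has
now been observed~\cite{belle}, and LHCb has found a likely beauty
partner~\cite{lhcb}.

Browder, Pakvasa and Petrov~\cite{bpp} attributed the low mass to level repulsion
between a $p$-wave $c\bar s$ meson and a 4-quark state. They gave a range of
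$2\times2$ mass matrices that reproduce it, and argued that the observed state is
mainly $c\bar s$ and has a broad partner above threshold. Throughout that range
the weights of the two compact components add up to $Z=Z_{c\bar s}+Z_{4q}=1$.
Other early proposals gave a central role to the $DK$ channel~\cite{bcl,vbr}.

Today $Z$ is usually estimated from lattice
amplitudes~\cite{mohler,torres,bali,guyton} with Weinberg's
relations~\cite{weinberg}. These have corrections of the order of the binding
momentum times the range of the forces. Ref.~\cite{an} puts this parameter at
about 0.6. It includes the first correction and finds $Z\le1/2$ to be favored,
with the expansion at the limit of its validity. A separable potential with a
cutoff gives $Z<0.4$~\cite{song}, and another generalization is given in
Ref.~\cite{li}. The recent lattice study~\cite{guyton} names neglected left-hand
cuts and possibly large corrections to the weak-binding limit as its limitations.
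These determinations do not come with a proved error bound.

Here we replace the estimate by an optimal inequality. We start from an idea of
Drell, Finn and Hearn~\cite{dfh}, who bounded the renormalization constant of the
nucleon using the analyticity of a vertex function. Baluni and
Broadhurst~\cite{bb} strengthened that bound with elastic phase shifts. The
positivity condition we use is that of the form factor bootstrap~\cite{kkp}, and
test functions are the usual tool of its dual formulation~\cite{cpv}. Optimal
bounds with a prescribed elastic phase are normally found by solving a Fredholm
equation numerically~\cite{abbas}. To our knowledge, the closed-form solution
below, its validity in a whole region of the Argand disk, and the resulting limit
for the $D_{s0}^*(2317)$ are new.

We first fix the definitions, working in the isospin limit. Let $M$ be the mass of
the state, $s_+=(m_D+m_K)^2$, $k=\sqrt{s-s_+}$ and $\kappa=\sqrt{s_+-s}$ with
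${\rm Re}\,\kappa>0$. On the upper edge of the cut $s\ge s_+$ we have
$\kappa=-ik$. A subscript 0 denotes the value at $s=M^2$. With $p$ the
center-of-mass momentum, the phase space is
\begin{equation}
\sigma=\frac{p}{8\pi\sqrt s}=\frac{k}{16\pi|\omega|^2},\qquad
\omega=\frac{\sqrt{s_+}+\kappa}{(2\sqrt{m_Dm_K}+\kappa)^{1/2}} .
\end{equation}
The isoscalar $s$-wave amplitude is $S=\eta e^{2i\delta}=1+2i\sigma T$, with
$\delta=0$ at threshold and $T\simeq g^2/(M^2-s)$ near the pole.

Let $O$ be any local scalar operator with the quantum numbers of the state. Its
spectral function consists of a pole of strength $f^2$ at $M^2$ and a continuum
$\rho(s)\ge0$. Choose a real rational weight $w(s)$, positive on the cut, with
$w_0=1$. The share of the pole is
\begin{equation}
Z_w=\frac{f^2}{f^2+\int w\rho\,ds},
\end{equation}
where integrals run over the cut unless limits are shown.

To connect this with mixing, take any number of canonical fields $\phi_i$, of
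$c\bar s$ or 4-quark type, with overlaps $f_i$ with the state. Their equal-time
commutators normalize the matrix of spectral integrals to unity. The unit linear
combination with the largest overlap therefore has, for $w=1$,
\begin{equation}
Z_w=\sum_i|f_i|^2=Z_{c\bar s}+Z_{4q}\equiv Z .
\end{equation}
A bound valid for every $O$ thus covers all mass matrices and is unaffected by
local field redefinitions. With $w=(M^2/s)^j$ it also covers the convergent
moments of two-quark and four-quark currents in QCD.

Besides unitarity we make one assumption. The matrix elements
$F_+=\langle DK,{\rm out}|O^\dagger|0\rangle$ and
$F_-=\langle DK,{\rm in}|O^\dagger|0\rangle$ are the values on the upper and lower
edges of the cut of a single function $F(s)$. This function is analytic elsewhere,
apart from a pole $fg/(M^2-s)$, and grows at most like a power at infinity and on
approaching the cut. This is the standard analyticity of a form factor, as used
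for $D\to K\ell\nu$. The cut starts at $s_+$ because $D_s^{(*)}\pi$ is forbidden
by isospin and $D_s\pi\pi$ by parity. The exchanges that give $T$ its left-hand
cuts do not give one to $F$, so their range will never enter.

At fixed $s$, the in and out states are unit vectors with
$\langle{\rm out}|{\rm in}\rangle=S$. In the same normalization the component of
$O^\dagger|0\rangle$ has squared norm $\pi\rho/\sigma$. The Schwarz inequality
gives $\sigma|F_\pm|^2\le\pi\rho$ and, for any complex $\Lambda$,
\begin{equation}
|\Lambda F_+-\Lambda^*F_-|^2\le\frac{2\pi\rho}{\sigma}
\left[|\Lambda|^2-{\rm Re}(S\Lambda^2)\right].
\label{schwarz}
\end{equation}
We now let $\Lambda$ be the upper boundary value of an analytic function that is
real for $s<s_+$. Write $w=|W|^2$ on the cut, with $W(\kappa)$ rational and free
of zeros and poles in ${\rm Re}\,\kappa\ge0$. We require $\omega\Lambda/W$ to
belong to the Hardy space $H^2$ of that half-plane~\cite{koosis}.

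We may suppose $\int w\rho\,ds<\infty$, since otherwise $Z_w=0$. Then
$\kappa WF(\kappa-\kappa_0)/[\omega(\kappa+\kappa_0)]$ is analytic, power bounded
and square integrable on the boundary, so it too lies in $H^2$. The product of the
two functions is in $H^1$, where Cauchy's theorem applies. Since
$ds=-2\kappa\,d\kappa$, it gives
\begin{equation}
\int(\Lambda F_+-\Lambda^*F_-)\,ds=-2\pi i\,\Lambda_0fg .
\end{equation}
Inserting Eq.~(\ref{schwarz}) and using the Schwarz inequality once more, we obtain
\begin{equation}
\frac{Z_w}{1-Z_w}\le\frac{1}{2\pi g^2\Lambda_0^2}
\int\frac{|\Lambda|^2-{\rm Re}(S\Lambda^2)}{\sigma w}\,ds .
\label{dual}
\end{equation}
The task is to find the best $\Lambda$ when $S$ is known only in a window
$s_+<s<s_1$.

To state the solution, describe the data by a reference phase
\begin{equation}
\delta_*=\arg\Omega(s+i0),\qquad \Omega=\omega\,(\kappa_0+\kappa)\,R(\kappa).
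\end{equation}
Here $R$ is any real rational function with no zeros or poles in
${\rm Re}\,\kappa\ge0$ or at $-\kappa_0$. Its poles represent virtual states and
resonances, such as the partner predicted in Ref.~\cite{bpp}. Write
\begin{equation}
w(s)R(\kappa)R(-\kappa)=\frac{P(s)}{Q(s)},\qquad n=\deg P+\deg Q,
\end{equation}
with real polynomials $P,Q$ that are positive on the cut and nonzero at $M^2$.
With $k_1=\sqrt{s_1-s_+}$, define
\begin{equation}
L(s)=\frac1\pi\int_{s_1}^\infty\frac{ds'}{k'(s'-s)}
=\frac{2}{\pi\kappa}\arctan\frac{\kappa}{k_1},
\qquad G=AL+B,\qquad Y=2A-\kappa G .
\end{equation}
The real polynomials $A(s)$ and $B(s)$ have degrees at most $n/2$ and $(n-1)/2$.
We choose them so that $G/P$ and $Y/Q$ have no poles. This puts $n$ homogeneous
linear conditions on $n+1$ coefficients, so a nonzero solution always exists.

Our main result is the following. Let $\varphi=\arg Y(s+i0)$, and suppose that
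\begin{equation}
\eta\cos2(\delta-\delta_*+\varphi)\ge\cos2\varphi
\qquad\text{for } s_+<s<s_1 .
\label{segment}
\end{equation}
Then, whatever the amplitude does above $s_1$, every local operator obeys
\begin{equation}
Z_w\le\frac{g_c^2}{g_c^2+g^2},\qquad
g_c^2=g_*^2\,\frac{2\kappa_0G_0}{Y_0},\qquad
g_*^2=32\pi\kappa_0\,\omega_0^2\,\frac{R(\kappa_0)}{R(-\kappa_0)} ,
\label{main}
\end{equation}
and no smaller bound follows from these assumptions. Condition~(\ref{segment})
places $S$ in a segment of the Argand disk with one corner at $e^{2i\delta_*}$. It
therefore allows both an uncertain phase and some inelasticity.

The proof rests on two properties of $Y=2A+ikG$ on the cut. In the window $G$ is
real, so ${\rm Im}\,Y=kG$. Above $s_1$ we have ${\rm Im}\,G=A/k$, so
$Y=A+ik\,{\rm Re}\,G=ikG^*$. In both regions ${\rm Im}(YG)=k|G|^2$.

At infinity $G=O(\kappa^{n-1})$ and $Y=O(\kappa^n)$, and at $s_1$ both are at most
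logarithmically singular. The function $YG/[(s-M^2)PQ]$ thus falls like
$|s|^{-3/2}$, and its only pole is at $M^2$. Cauchy's theorem gives
\begin{equation}
I\equiv\int\frac{k\,|G|^2}{(s-M^2)PQ}\,ds=\frac{\pi Y_0G_0}{P_0Q_0}.
\label{I}
\end{equation}
Because $L$ is not rational, $G$ does not vanish identically. Hence $I>0$, and
neither $Y_0$ nor $G_0$ is zero.

Now take $\Lambda=Y/(Q\Omega)$. It is admissible, since $\omega\Lambda/W$ is
analytic, is $O(1/\kappa)$ at infinity, and has at most logarithmic singularities
on the boundary. In the window, Eq.~(\ref{segment}) implies
\begin{equation}
|\Lambda|^2-{\rm Re}(S\Lambda^2)\le\frac{|Y|^2(1-\cos2\varphi)}{Q^2|\Omega|^2}
=\frac{2k^2|G|^2}{Q^2|\Omega|^2}.
\end{equation}
Above $s_1$ the left side is at most $2|\Lambda|^2$ because $|S|\le1$. Since
$|Y|=k|G|$ there, this equals the same final expression. We also have
\begin{equation}
\sigma w|\Omega|^2=\frac{k(s-M^2)P}{16\pi Q},
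\label{weight}
\end{equation}
so the integral in Eq.~(\ref{dual}) is at most $32\pi I$. Using Eq.~(\ref{I}),
\begin{equation}
\frac{Z_w}{1-Z_w}\le\frac{16\pi\,\Omega_0^2\,Q_0G_0}{g^2P_0Y_0}.
\label{ratio}
\end{equation}
This is Eq.~(\ref{main}), because $\Omega_0=2\kappa_0\omega_0R(\kappa_0)$ and
$P_0/Q_0=R(\kappa_0)R(-\kappa_0)$.

To see that the bound is attained, set
\begin{equation}
F=\frac{\Omega\,G}{(M^2-s)P},\qquad \rho=\frac{\sigma|F_+|^2}{\pi},\qquad
S=\frac{F_+}{F_-}.
\end{equation}
These functions satisfy the analyticity and unitarity conditions, and
$S=e^{2i\delta_*}$ in the window. The residue gives $fg=\Omega_0G_0/P_0$, and
Eq.~(\ref{weight}) gives $\int w\rho\,ds=I/(16\pi^2)$. Eq.~(\ref{ratio}) then holds
with equality, which completes the proof. Optimality here refers to the stated
assumptions; we do not construct a Lagrangian that saturates the bound.

A single parameter $t$, with $|t|>\kappa_0$, is enough for the applications. Take
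$w=1$, with $R=1/(\kappa+t)$ for $t>0$ and $R=\kappa-t$ for $t<0$. Then $n=1$, we
can set $A=1$, and for either sign of $t$
\begin{align}
\delta_*&=\arg\omega-\arctan\frac{k}{\kappa_0}+\arctan\frac kt, &
B&=\frac1t\left(1+\frac2\pi\arctan\frac{k_1}{t}\right),\nonumber\\
u&\equiv\kappa_0G_0=\frac2\pi\arctan\frac{\kappa_0}{k_1}+\kappa_0B, &
g_c^2&=32\pi\kappa_0\omega_0^2\,\frac{t-\kappa_0}{t+\kappa_0}\,\frac{2u}{2-u}.
\label{one}
\end{align}
For $t>0$ and elastic scattering, condition~(\ref{segment}) holds throughout the band
\begin{equation}
\delta_*-2\varphi\le\delta\le\delta_*,\qquad
\tan\varphi=\frac1\pi\,{\rm artanh}\frac{k}{k_1}+\frac{kB}{2}.
\label{band}
\end{equation}

The relation to Weinberg's criterion is clearest in nonrelativistic kinematics.
There $\omega$ is constant, $k$ becomes $p$, and $\kappa_0$ becomes the binding
momentum $\gamma$. The reference phase is then exactly the effective-range formula
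\begin{equation}
p\cot\delta=-\gamma+\tfrac12r_e\,(p^2+\gamma^2),
\label{ere}
\end{equation}
with $t=\gamma-2/r_e$, and $g_*$ is the coupling of this amplitude. For $g=g_*$ the
bound reads $Z\le2u/(2+u)$. As the window grows without limit, it tends to
Weinberg's value $-\gamma r_e/(1-\gamma r_e)$ for $r_e<0$, and to zero for
$0\le r_e<1/\gamma$. For a finite window it gives the largest possible upward
correction to that value. For instance, if $r_e=0$ describes the data up to a
momentum $p_1$, then
\begin{equation}
Z\le\frac{2\vartheta}{\pi+\vartheta},\qquad \vartheta=\arctan\frac{\gamma}{p_1}.
\end{equation}

We now turn to numbers, with relativistic kinematics and in GeV units. We use
$m_D=1.86725$, $m_K=0.49564$ and $M=2.3178$, and end the window at the $D_s\eta$
threshold, $\sqrt{s_1}=2.5162$. Then $\kappa_0=0.4594$, $k_1=0.8649$,
$\gamma=0.1852$ and $32\pi\kappa_0\omega_0^2=154.3$.

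Lattice spectra at $m_\pi=156$~MeV give $r_e=0.27(17)$~fm~\cite{mohler}, and a
reanalysis gives $r_e=-0.1(3)$~fm~\cite{torres}. We therefore consider all elastic
amplitudes of the form~(\ref{ere}) with $r_{\min}\le r_e\le0.5$~fm. The choice
$r_{\min}=-0.4$~fm covers both quoted intervals. The coupling of these amplitudes
is $g^2=135.7/(1-\gamma r_e)$~\cite{bali}, which is smallest at $r_{\min}$.
Table~\ref{tab} lists the results of Eq.~(\ref{one}).

\begin{table}[htb]
\caption{Upper limits on $Z=Z_{c\bar s}+Z_{4q}$, valid for every $r_e$ between
$r_{\min}$ and 0.5~fm. The quantities $g_{\min}$, $t$ and $g_c$ are in GeV.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$r_{\min}$ (fm) & $g_{\min}$ & $t$ & $u$ & $g_c$ & $Z<$\\ \hline
$0$    & 11.64 & 6.00 & 0.394 & 8.07 & 0.33\\
$-0.1$ & 11.13 & 3.70 & 0.453 & 8.40 & 0.37\\
$-0.4$ & 9.93  & 1.82 & 0.635 & 9.26 & 0.47
\end{tabular}
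\end{ruledtabular}
\end{table}

We must check that these amplitudes lie in the band~(\ref{band}).
Eq.~(\ref{ere}) is equivalent to $\delta=-\arctan(p/\gamma)+\arctan(p/\tau)$ with
$\tau=\gamma-2/r_e$. The ratio $p/k$ increases from $\gamma/\kappa_0$ at the pole
to 0.4192 at $s_1$. The derivative of $\arg\omega$ with respect to $k$ increases
from $-0.1634$ to $-0.1570$ across the window. Hence
\begin{equation}
0\le\arctan\frac p\gamma-\arctan\frac k{\kappa_0}\le0.088\,k,\qquad
-0.1634\,k\le\arg\omega\le-0.157\,k .
\end{equation}

For the upper edge of the band, put $t'=\tau(r_{\min})/0.4192$, with $t'=\infty$
when $r_{\min}=0$. Then
\begin{equation}
\delta_*-\delta\ge\arctan\frac kt-\arctan\frac k{t'}-0.1634\,k .
\end{equation}
The right side vanishes at $k=0$ and is concave, since $t'>t>k_1$. At $k_1$ it
equals 0.0018, 0.0008 and 0.0022 for the three rows, so it is nowhere negative.

For the lower edge, $r_e\le0.5$~fm implies $-\arctan(p/\tau)\le0.694\,k$. This
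gives $\delta_*-\delta\le(0.625+1/t)k$, which is at most $0.80k$, $0.90k$ and
$1.18k$ for the three rows. On the other hand,
$2\varphi\ge2\arctan[k/(\pi k_1)+kB/2]$. This function is concave and lies above
its chord, so $2\varphi$ is at least $0.87k$, $0.98k$ and $1.28k$. Both edges are
therefore respected.

For these amplitudes, no local theory can make the $D_{s0}^*(2317)$ mainly
$c\bar s$, mainly compact 4-quark, or mainly a mixture of the two. This holds for
any number of 4-quark states and any mixing parameters. It does not depend on the
positions or widths of partners above the window. Mixing of the kind proposed in
Ref.~\cite{bpp} may still occur, but more than half of the strength of the fields
must lie outside the pole.

The numerical limits are only as good as their inputs. The lattice fits use few
energy levels and neglect the small $D_s^*\pi\pi$ and $D_s\pi\pi\pi$
inelasticities. They also obtain $g$ by continuing Eq.~(\ref{ere}) below threshold.
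In Eq.~(\ref{main}), however, $g$ is an independent input. For any amplitude in the
segment belonging to the last row, $Z<1/2$ as long as $g>9.26$~GeV. If future data
leave that segment, one can change $R$ or insert the data directly into
Eq.~(\ref{dual}).

Locality of the fields is essential for the strength of the result. Suppose instead
that the compact states are extended, with a vertex factor
$V=(\mu^2-\kappa_0^2)/(\mu^2+k^2)$, so that $F/V$ rather than $F$ has the assumed
analyticity. The proof then applies to $F/V$ and $\rho/V^2$ with $w=V^2$, and
Eq.~(\ref{main}) again gives the optimal bound on $Z$.

As an example take $R=1$ and $g=g_*=12.4$~GeV, for which local fields give
$Z\le0.27$. With the vertex factor $n=2$, and $B/A$ must match $2/\kappa-L$ in
value and slope at $\kappa=\mu$. For $\mu=2.45$~GeV, a cutoff near 1~GeV in $p$,
this gives $\kappa_0G_0/A_0=0.83$ and $Z\le0.59$. Quark models with a core of
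hadronic size are thus less tightly constrained, and we do not claim $Z<1/2$ for
them.

The same reasoning should be useful for the partner states, but it needs further
assumptions there. For the $D_{s1}(2460)$, the decay $D^*\to D\pi$ changes the
analytic structure of the form factor. For the beauty scalar, the $B_s^*\pi\pi$
channel opens below $BK$. We give no limits for these states.

In summary, we have obtained in closed form the largest weight that local
$c\bar s$ and 4-quark fields can have in the $D_{s0}^*(2317)$, given its coupling
and the low-energy $DK$ amplitude. The result needs no assumption on the range of
the forces, the number of compact states or the scattering at higher energies.
For the lattice-based amplitudes considered here it places that weight below one
half.

\begin{thebibliography}{99}
\bibitem{babar} B.~Aubert {\it et al.} (BaBar), Phys. Rev. Lett. {\bf 90}, 242001 (2003).
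\bibitem{cleo} D.~Besson {\it et al.} (CLEO), Phys. Rev. D {\bf 68}, 032002 (2003).
\bibitem{belle} Belle and Belle II Collaborations, as reported by M.~Mantovano, arXiv:2604.23757.
\bibitem{lhcb} R.~Aaij {\it et al.} (LHCb), arXiv:2609.25178.
\bibitem{bpp} T.~E.~Browder, S.~Pakvasa and A.~A.~Petrov, Phys. Lett. B {\bf 578}, 365 (2004).
\bibitem{bcl} T.~Barnes, F.~E.~Close and H.~J.~Lipkin, Phys. Rev. D {\bf 68}, 054006 (2003).
\bibitem{vbr} E.~van Beveren and G.~Rupp, Phys. Rev. Lett. {\bf 91}, 012003 (2003).
\bibitem{mohler} D.~Mohler, C.~B.~Lang, L.~Leskovec, S.~Prelovsek and R.~M.~Woloshyn, Phys. Rev. Lett. {\bf 111}, 222001 (2013).
\bibitem{torres} A.~Mart\'inez Torres, E.~Oset, S.~Prelovsek and A.~Ramos, arXiv:1412.1706.
\bibitem{bali} G.~S.~Bali, S.~Collins, A.~Cox and A.~Sch\"afer, arXiv:1706.01247; see Eq.~(18) there for the coupling.
\bibitem{guyton} F.~Guyton and S.~Meinel, arXiv:2609.11026.
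\bibitem{weinberg} S.~Weinberg, Phys. Rev. {\bf 137}, B672 (1965).
\bibitem{an} M.~Albaladejo and J.~Nieves, arXiv:2203.04864.
\bibitem{song} J.~Song, L.~R.~Dai and E.~Oset, arXiv:2201.04414.
\bibitem{li} Y.~Li, F.-K.~Guo, J.-Y.~Pang and J.-J.~Wu, arXiv:2110.02766.
\bibitem{dfh} S.~D.~Drell, A.~C.~Finn and A.~C.~Hearn, Phys. Rev. {\bf 136}, B1439 (1964).
\bibitem{bb} V.~Baluni and D.~J.~Broadhurst, Phys. Rev. D {\bf 7}, 3738 (1973).
\bibitem{kkp} D.~Karateev, S.~Kuhn and J.~Penedones, arXiv:1912.08940.
\bibitem{cpv} M.~Correia, J.~Penedones and A.~Vuignier, arXiv:2212.03917.
\bibitem{abbas} G.~Abbas, B.~Ananthanarayan, I.~Caprini, I.~Sentitemsu Imsong and S.~Ramanan, arXiv:1004.4257, and references therein.
\bibitem{koosis} P.~Koosis, {\it Introduction to $H_p$ Spaces}, 2nd ed. (Cambridge University Press, 1998).
\end{thebibliography}

\end{document}
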